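\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of precise inversion of adjunction]
{A short proof of precise inversion of adjunction for fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30; Secondary 14B05}
\keywords{minimal log discrepancy, inversion of adjunction, valuation}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{aidisc}{Declaration of generative AI use}
\numberwithin{equation}{section}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Div}{div}
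\DeclareMathOperator{\Sing}{Sing}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nakamura and Shibata that precise inversion of adjunction holds for normal Cartier divisors on fourfolds. Their proof rests on the arc space theory of hyperquotient singularities. We replace that theory by one proposition, whose proof uses the chain rule and Krull's principal ideal theorem.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

Inversion of adjunction recovers the log canonicity of a pair from that of its restriction to a divisor. Its precise form asks the same of the minimal log discrepancy.

\begin{conj}[{PIA conjecture, cf.\ \cite[17.3.1]{Kol92}}]\label{conj}
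Suppose that $(X,\Delta)$ is a log pair, $S\subset X$ is a normal prime Cartier divisor which is not a component of $\Delta$, and $x\in S$ is a closed point. Then
\begin{equation}\label{eq:PIA}
\mld_x(X,S+\Delta)=\mld_x(S,\Delta|_S).
\end{equation}
\end{conj}

This is true in dimension at most three (\cite{Sho93}, \cite[Proposition 6.1]{NS26b}) and on local complete intersections \cite{EMY03,EM04}. It is false in every dimension from five on \cite{NS26b}. Nakamura and Shibata recently settled the one dimension left \cite[Theorem 1.3]{NS26c}. Our aim is a simpler proof of their theorem.

\begin{thm}[$=$ Theorem~\ref{thm:main}]
Equality \eqref{eq:PIA} is true for all $(X,\Delta)$, $S$ and $x$ as above such that $X$ is a fourfold.
\end{thm}

Their proof treats log discrepancies below one by extracting a divisor. It reduces the other case, through Reid's theorem on cDV points, to the following special case of \cite[Theorem 4.3]{NS26c}.

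\begin{thm}[$=$ Theorem~\ref{thm:quot}]\label{thm:quot_intro}
Equality \eqref{eq:PIA} is true if $X$ is $\Q$-Gorenstein of dimension at least two, its index-one cover at $x$ is a local complete intersection, $S$ is klt, and $(S,\Delta|_S)$ is log canonical.
\end{thm}

The difficulty lies in this statement. In \cite{NS26c} it is deduced from \cite[Theorem 7.3]{NS26a}, the outcome of the series \cite{NS22,NS25,NS26a}. That theorem needs arc spaces of singular $k[t]$-schemes, a change of variables formula for them, and a comparison of several Jacobian orders. To produce enough arcs, it also needs the rational connectedness theorems of \cite{HM07} and \cite{GHS03}. A second route was opened by Gongyo, Nakamura and Shibata \cite[Corollary 1.3]{GNS26}, who derive a more general statement from the lower semi-continuity conjecture in dimension $\dim X+1$. The work then lies in that conjecture, proofs of which have been announced in \cite{Lan26} and \cite{Liu26}.

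We prove Theorem~\ref{thm:quot_intro} directly and use none of these results. Embed $X$ in a quotient $V=\A^N/G$, so that $S$ is cut out by semi-invariant polynomials $f_1,\dots,f_c$. Proposition~\ref{prop:raise} says that the order of each $f_j$ along a valuation of $V$ can be raised by any integer $m$, at a cost of at most $m$ in log discrepancy. Since $f_j$ has coefficient one in the boundary, the gain cancels the cost. For large $m$, the klt condition forces the center of the new valuation on a fixed log resolution into the strict transform of $S$. There we read off the required divisor over $S$.

The reduction to Theorem~\ref{thm:quot_intro} also needs less. We take a dlt model of $(X,\Delta)$, with $S$ left out of the boundary, and apply one extraction lemma twice. This replaces three inputs of \cite{NS26c}: Moraga's extraction theorem \cite{Mor20}, the canonical modification, and lower semi-continuity on threefolds.

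Several ideas are borrowed. The plan of the reduction is that of \cite{NS26c}: the split at the value one, the passage to a model on which $S$ pulls back to a prime divisor, and the use of Reid's theorem on the index-one cover. Lemma~\ref{lem:extract} is the argument of \cite[Theorem 7.5]{Kaw21} and \cite[Proposition 3.2]{NS26c}. Cutting a cone of jets by further equations is the method of \cite{EMY03,EM04}. The fractional substitution comes from \cite{DL02}, and was applied to semi-invariants in \cite{NS26a}. Our chain rule computation is an infinitesimal form of the relation between codimension and log discrepancy in \cite{ELM04}; compare \cite{dFD20}. The fact that high contact with a plt divisor forces a center onto its strict transform is used in \cite[Proposition 4.3]{GNS26}. Our contribution is to combine these ideas in the ambient space $V$, so that no arc on $X$ or $S$ ever has to be found.

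\medskip
Section~\ref{sec:prelim} states the standard results that we quote. Section~\ref{sec:any} proves the extraction lemma and Proposition~\ref{prop:raise}. Theorem~\ref{thm:quot_intro} is proved in Section~\ref{sec:quot}, and the main theorem in Section~\ref{sec:four}.

\begin{aidisc}
This paper was written by the AI system Claude.
\end{aidisc}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item Our terminology is that of \cite{KM98,Kol13}. In a \textit{log pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\R$-divisor, and $K_X+\Delta$ is $\R$-Cartier. We abbreviate log canonical to \textit{lc}.

\item Valuations are trivial on $k$. For a Cartier divisor $D$, we write $v(D)$ for the value of $v$ on an equation of $D$ at the center of $v$.

\item A function is \textit{semi-invariant} under a group if every element of the group multiplies it by a constant.

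\item Near a closed point $x$, a normal $\Q$-Gorenstein variety $X$ is the quotient of its \textit{index-one cover} $X'$ by a finite cyclic group $G$ \cite[Definition 5.19]{KM98}. Here $X'$ is normal and affine, $K_{X'}$ is Cartier, $G$ acts freely over the smooth locus of $X$, and a single point $x'$ lies over $x$.
\end{itemize}

\subsection{Minimal log discrepancies}

A prime divisor $E$ over $X$ has center $c_X(E)$ and log discrepancy $a_E(X,\Delta)$. We omit $\Delta$ when it is zero. For an irreducible closed subset $C\subsetneq X$ with generic point $\eta$, put
\[
\mld_\eta(X,\Delta):=\inf\{a_E(X,\Delta)\mid c_X(E)=C\}.
\]
If $\dim X\ge2$ and $x$ is a closed point, then $\mld_x(X,\Delta)=-\infty$ unless the pair is lc near $x$. For an lc pair and a general closed point $y\in C$, we have
\begin{equation}\label{eq:general}
\mld_y(X,\Delta)=\mld_\eta(X,\Delta)+\dim C,
\end{equation}
by generic smoothness on a log resolution \cite[Proposition 2.1]{Amb99}.

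\subsection{Standard results}

Let $(X,S+\Delta)$ be a log pair, where $S$ is a prime divisor and is not a component of $\Delta$. The normalization $S^\nu$ carries the \textit{different}, an effective $\R$-divisor with
\[
K_{S^\nu}+\Diff(\Delta)=(K_X+S+\Delta)|_{S^\nu}.
\]
It is compatible with crepant birational pullback, and it equals $\Delta|_S$ wherever $S$ is smooth and Cartier \cite[Section 4.1]{Kol13}.

\begin{thm}[Adjunction]\label{thm:adj}
In this situation, the following hold.
\begin{enumerate}
\item For each prime divisor $F$ over $S^\nu$, there is a prime divisor $E$ over $X$ with the same image in $X$ such that $a_E(X,S+\Delta)=a_F(S^\nu,\Diff(\Delta))$.
\item If $(S^\nu,\Diff(\Delta))$ is lc, then $(X,S+\Delta)$ is lc near $S$.
\item If $(X,S+\Delta)$ is plt, then $S$ is normal and $(S,\Diff(\Delta))$ is klt.
\item Suppose that $(X,S+\Delta)$ is lc, and that a subvariety $Z$ of codimension one in $S$ lies in a component of $\Delta$ with coefficient $d>0$. Then $S$ is normal at the generic point of $Z$, and $\coeff_Z\Diff(\Delta)\ge d$.
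\end{enumerate}
\end{thm}

For (1), take a log resolution such that $F$ is a divisor on the strict transform of $S$, and blow up $F$ (cf.\ \cite[17.2]{Kol92}). This gives the inequality ``$\le$'' in \eqref{eq:PIA}. Part (2) is \cite{Kaw07}, and (3) follows from \cite[Proposition 5.51]{KM98} and (1). Part (4) is contained in \cite[16.6, 16.7]{Kol92}, which give the lower bound $1-(1-d)/m$ for some integer $m\ge1$.

\begin{thm}\label{thm:mmp}
Let $(X,\Delta)$ be a quasi-projective lc pair.
\begin{enumerate}
\item \textup{(Dlt model, \cite[Theorem 10.4]{Fuj11})} There is a projective birational morphism $Y\to X$ such that $Y$ is $\Q$-factorial and klt, and $a_F(X,\Delta)=0$ for every exceptional divisor $F\subset Y$.
\item \textup{(\cite[Corollary 1.4.3]{BCHM10})} Suppose that $X$ is klt, and let $F$ be an exceptional prime divisor over $X$ with $a_F(X,\Delta)<1$. Then there is a projective birational morphism $Y\to X$, with $Y$ normal and $\Q$-factorial, whose only exceptional divisor is $F$.
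\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section 2]{Rei80}, \cite[Section 5.3]{KM98}}]\label{thm:reid}
Let $T$ be a canonical threefold with $K_T$ Cartier, and let $y$ be a closed point with $\mld_y(T)>1$. Then $T$ is smooth or cDV at $y$. In particular, its embedding dimension at $y$ is at most four.
\end{thm}

\section{Two results in arbitrary dimension}\label{sec:any}

\subsection{Divisors with small log discrepancy}

The following lemma turns a divisor with log discrepancy less than one into a divisor over a boundary component.

\begin{lem}\label{lem:extract}
Let $Y$ be a quasi-projective $\Q$-factorial klt variety, and let $(Y,T+\Gamma)$ be an lc pair with $T$ prime and $\Gamma\ge0$. Let $F$ be an exceptional prime divisor over $Y$ with $c_Y(F)\subset T$ and $a:=a_F(Y,T+\Gamma)<1$, and let $y\in c_Y(F)$.

Then there are a log pair $(T_1,\Theta)$, with a crepant proper birational morphism to $(T^\nu,\Diff(\Gamma))$, and a prime divisor $Z\subset T_1$ with $\coeff_Z\Theta\ge1-a$, whose image in $Y$ contains $y$ and lies in $c_Y(F)$.
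\end{lem}

\begin{proof}
Let $g\colon Y_1\to Y$ extract $F$, as in Theorem~\ref{thm:mmp}~(2). As $Y$ is $\Q$-factorial, the exceptional locus of $g$ is $F$, so $g^{-1}(y)\subset F$. Hence $g_*^{-1}T$ meets $F$ at a point over $y$. As $F$ is $\Q$-Cartier, a component $Z$ of the intersection through that point has codimension one in $g_*^{-1}T$. Now apply Theorem~\ref{thm:adj}~(4) to the crepant pullback $(Y_1,g_*^{-1}(T+\Gamma)+(1-a)F)$, taking for $T_1$ the normalization of $g_*^{-1}T$ and for $\Theta$ the different.
\end{proof}

\subsection{Raising orders of vanishing}

Let $G$ be a group of diagonal matrices, of finite order $r$, which acts freely in codimension one on $\A^N=\operatorname{Spec}k[z_1,\dots,z_N]$. Put $V:=\A^N/G$ and $K:=k(V)$, and let $x\in V$ be the image of the origin. If $\varphi\in k(z)^*$ is semi-invariant, then $\varphi^r\in K$. We set $v(\varphi):=\frac1r v(\varphi^r)$ for a valuation $v$ of $K$, and $\Div\varphi:=\frac1r\Div(\varphi^r)$ on any normal model of $K$.

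\begin{prop}\label{prop:raise}
Let $E$ be a prime divisor over $V$ with center $x$. Let $f_1,\dots,f_s$ be nonzero semi-invariant polynomials vanishing at the origin, and let $m_1,\dots,m_s\ge0$ be integers. Then there is a valuation $v\colon K^*\to\Z$ with center $x$ and with the following properties.
\begin{enumerate}
\item $v(f_j)\ge\ord_E(f_j)+m_j$ for every $j$.
\item Let $W$ be a resolution of a neighborhood of $x$, and let $\sum_iE_i$ be a simple normal crossing divisor on $W$ containing all exceptional divisors. Then
\[
\sum_i a_{E_i}(V)\,v(E_i)\le a_E(V)+\sum_j m_j.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We represent $\ord_E$ by a tuple of power series, impose $\sum_jm_j$ further equations on its coefficients, and take a generic solution.

\step{Step 1. The chain rule.}
Put $w_i:=\ord_E(z_i)\in\frac1r\Z_{>0}$ and $|w|:=\sum_iw_i$. If a monomial $z^\alpha$ occurs in a semi-invariant polynomial $f$, then $z^\alpha/f\in K$, and so
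\begin{equation}\label{eq:cong}
\alpha\cdot w\equiv\ord_E(f)\pmod{\Z}.
\end{equation}
Given a field $L\supset k$ and $\gamma\in L[[t]]^N$, consider the substitution $z_i\mapsto t^{w_i}\gamma_i$. By \eqref{eq:cong}, it sends invariant polynomials into $L[[t]]$. Call $\gamma$ \textit{fat} if the substitution is injective on $k[z]$. In that case we regard $k(z)$ as a subfield of $L((t^{1/r}))$. Then $K\subset L((t))$, and $v_\gamma:=\ord_t|_K$ is a $\Z$-valued valuation with center $x$.

A derivation of $L$ acts on series coefficientwise. Consider the $L$-subspace
\[
M_\gamma:=\{\delta\gamma\mid\delta\in\operatorname{Der}_k(L,L)\}\subset L[[t]]^N.
\]
The coefficients of $\gamma\bmod t^n$ form an $L$-point of $\A^{nN}_k$. Let $C_n(\gamma)$ be the closure of its image. Then
\begin{equation}\label{eq:dim}
\dim C_n(\gamma)=\dim_L(M_\gamma\bmod t^n),
\end{equation}
because in characteristic zero both sides equal the transcendence degree over $k$ of the field generated by these coefficients.

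Let $u_1,\dots,u_N$ be \'etale coordinates on an open subset $U$ of a resolution of a neighborhood of $x$. Put $J:=u_1\cdots u_N\det(\partial z_i/\partial u_j)$, a semi-invariant element of $k(z)$. The form $(dz_1\wedge\dots\wedge dz_N)^{\otimes r}$ generates $\mathcal O_V(rK_V)$, so on $U$ we have
\begin{equation}\label{eq:jac}
\Div J=K_{U/V}+\Div(u_1\cdots u_N).
\end{equation}
For fat $\gamma$, the chain rule $\delta z_i=\sum_j(\partial z_i/\partial u_j)\,\delta u_j$ reads
\begin{equation}\label{eq:chain}
\delta\gamma=\Phi\cdot\Bigl(\frac{\delta u_j}{u_j}\Bigr)_j,
\qquad\text{where}\quad
\Phi:=\Bigl(\gamma_i\,\frac{u_j}{z_i}\,\frac{\partial z_i}{\partial u_j}\Bigr)_{i,j}.
\end{equation}
The entries of $\Phi$ lie in $L((t))$, since $z_i^{-1}\partial z_i/\partial u_j\in K$. Also $\delta u_j/u_j\in L[[t]]$, since $\delta$ does not lower the order of a series. As $\det\Phi=t^{-|w|}J$, we obtain
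\begin{equation}\label{eq:lattice}
M_\gamma\subset\Phi\cdot L[[t]]^N,\qquad \ord_t\det\Phi=v_\gamma(J)-|w|.
\end{equation}

\step{Step 2. A tuple representing $E$.}
Choose $U$ so that $E$ appears on it, $\Div u_1=E$, and $u_2,\dots,u_N$ are units. Take indeterminates $\beta_{jl}$ for $1\le j\le N$ and $l\ge0$, and let $L$ be an algebraic closure of $k(\beta_{jl})$. Set
\[
u_1=t\sum_{l\ge0}\beta_{1l}t^l,\qquad u_j=\sum_{l\ge0}\beta_{jl}t^l\quad(j\ge2).
\]
Since the coordinates are \'etale, this extends by Hensel's lemma to a local homomorphism $\mathcal O_{U,E}\to L[[t]]$. It sends a uniformizer to a uniformizer, so it gives an embedding $K\subset L((t))$ with $\ord_t|_K=\ord_E$. Extend this to an embedding of $k(z)$ into an algebraic closure of $L((t^{1/r}))$, and put $\gamma_i:=z_i/t^{w_i}$. Then $\gamma_i^r$ is a unit of $L[[t]]$, and hence so is $\gamma_i$. Thus $\gamma$ is fat and $v_\gamma=\ord_E$.

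The values $\delta\beta_{jl}$ can be prescribed freely, so $(\delta u_j/u_j)_j$ runs through all of $L[[t]]^N$. By \eqref{eq:chain}, $M_\gamma=\Phi\cdot L[[t]]^N$. Its codimension in $L[[t]]^N$ is therefore $\ord_t\det\Phi$, which is $a_E(V)-|w|$ by \eqref{eq:jac} and \eqref{eq:lattice}. Now \eqref{eq:dim} gives
\begin{equation}\label{eq:codim}
\codim C_n(\gamma)\le a_E(V)-|w|\qquad\text{for every }n.
\end{equation}

\step{Step 3. Further equations.}
Take variables $\xi_{il}$ of weight $w_i+l>0$. Substitute $z_i=\sum_{l\ge0}\xi_{il}t^{w_i+l}$ in $f_j$, and write the result as $\sum_dP_{j,d}\,t^d$. Each $P_{j,d}$ is a weighted homogeneous polynomial of degree $d$ without constant term. Put $d_j:=\ord_E(f_j)$. By \eqref{eq:cong}, only exponents $d\in d_j+\Z$ occur.

Fix an integer $n\ge\max_j(d_j+m_j)$, so that the $P_{j,d}$ with $d<d_j+m_j$ are functions on $\A^{nN}$. Those with $d<d_j$ vanish on $C_n(\gamma)$. Let $C$ be an irreducible component of their common zero set which contains $C_n(\gamma)$. It is a cone for positive weights, so it contains the origin. There remain $\sum_jm_j$ polynomials $P_{j,d}$, those with $d_j\le d<d_j+m_j$, and they too vanish at the origin. By Krull's principal ideal theorem and \eqref{eq:codim}, their zero set in $C$ has an irreducible component $C'$ with
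\begin{equation}\label{eq:krull}
\codim(C',\A^{nN})\le a_E(V)-|w|+\sum_jm_j.
\end{equation}

\step{Step 4. The new valuation.}
Let $L':=k(C')(\xi_{il}\mid l\ge n)$, a purely transcendental extension of $k(C')$. Put $\gamma'_i:=\sum_l\xi_{il}t^l\in L'[[t]]$, where the $\xi_{il}$ with $l<n$ are the coordinate functions on $C'$. Derivations over $k(C')$ show that $M_{\gamma'}\supset t^nL'[[t]]^N$. By \eqref{eq:dim}, the codimension of $M_{\gamma'}$ in $L'[[t]]^N$ is thus $\codim C'$.

The tuple $\gamma'$ is fat. Indeed, if the substitution kills $Q\in k[z]$, then applying the derivations over $k(C')$ shows that it kills every $\partial Q/\partial z_i$. A nonzero $Q$ of least degree in the kernel would then be constant, which is impossible.

Put $v:=v_{\gamma'}$. Property (1) holds by the choice of $C'$. For (2), take \'etale coordinates $u$ at the center of $v$ on $W$ which include equations of all the $E_i$ containing that center. Form $J$ and $\Phi$ from $u$ and $\gamma'$. By \eqref{eq:jac}, we have $\sum_ia_{E_i}(V)\,v(E_i)\le v(J)$. By \eqref{eq:lattice},
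\begin{align*}
v(J)-|w|=\ord_t\det\Phi
&=\dim_{L'}\bigl(L'[[t]]^N/M_{\gamma'}\bigr)-\dim_{L'}\bigl(\Phi\cdot L'[[t]]^N/M_{\gamma'}\bigr)\\
&\le\codim C'.
\end{align*}
Together with \eqref{eq:krull}, this proves (2).
\end{proof}

\section{Precise inversion of adjunction for cyclic quotients}\label{sec:quot}

We now apply Proposition~\ref{prop:raise} to the equations of $S$ in an ambient quotient space.

\begin{thm}\label{thm:quot}
In the setting of Conjecture~\ref{conj}, assume that $X$ is $\Q$-Gorenstein of dimension at least two, its index-one cover at $x$ is a local complete intersection, $S$ is klt, and $(S,\Delta|_S)$ is lc. Then \eqref{eq:PIA} is true.
\end{thm}

\begin{proof}
Let $a$ be the log discrepancy of $(X,S+\Delta)$ at some prime divisor with center $x$. By Theorem~\ref{thm:adj}~(1), we only have to show that $\mld_x(S,\Delta|_S)\le a$. Replacing $\Delta$ by $(1-\epsilon)\Delta$ does not decrease the left side, and changes the right side by an amount that tends to zero with $\epsilon$. So we may assume that $(S,\Delta|_S)$ is klt. We shrink around $x$ whenever convenient.

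\step{Step 1. The ambient pair.}
Write $X=X'/G$, where $X'$ is the index-one cover. Since $G$ is cyclic, $k[X']$ is generated by finitely many semi-invariants vanishing at $x'$. They embed $X'$ equivariantly in some $\A^N$ with a diagonal action, and $x'$ becomes the origin. The ideal of $X'$ is spanned by semi-invariants. Among these choose minimal generators $f_1,\dots,f_{c-1}$ at the origin. They form a regular sequence there, by the assumption on $X'$.

Let $f_c$ be an invariant polynomial which restricts to an equation of $S$ on $X$. Being effective and $\R$-Cartier, $\Delta$ is a positive combination of effective Cartier divisors. So $\Delta=\sum_{j=c+1}^s\lambda_j\Div(f_j|_X)$, with $\lambda_j>0$ and with invariant polynomials $f_j$ vanishing at the origin. Put $\lambda_1=\dots=\lambda_c=1$.

For $0\le j<c$, let $X_j'$ be the subscheme $f_1=\dots=f_j=0$ near the origin. Let $\Sigma_j\subset X'_j$ be the set of points which are singular or have nontrivial stabilizer. A scheme is smooth at the smooth points of a Cartier divisor, so $\Sigma_{j-1}\cap X'_j\subset\Sigma_j$. As $\Sigma_{c-1}$ has codimension at least two in $X'_{c-1}=X'$, descending induction shows that $\Sigma_j$ has codimension at least two in $X'_j$ near the origin. Thus $G$ acts freely in codimension one on each $X'_j$, including $X_0'=\A^N$, and $X'_j$ is normal by Serre's criterion.

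Put $X_j:=X'_j/G$ for $j<c$, and $X_c:=S$. We get a chain of normal varieties
\[
V=X_0\supset X_1\supset\dots\supset X_{c-1}=X\supset X_c=S.
\]
Here $X_j=(\Div f_j)|_{X_{j-1}}$, and $X_j$ is smooth and Cartier in $X_{j-1}$ at its points of codimension one. Put $B_j:=\sum_{l>j}\lambda_l(\Div f_l)|_{X_j}$ and $B:=B_0$. Each pair $(X_j,B_j)$ is then obtained from the preceding one by adjunction. The last two are $(X,S+\Delta)$ and $(S,\Delta|_S)$. By repeated use of Theorem~\ref{thm:adj}~(1), there is a prime divisor $E$ over $V$ with center $x$ and $a_E(V,B)=a$.

\step{Step 2. A log resolution.}
Over the generic point $\eta$ of $S$, the map $\A^N\to V$ is \'etale and $f_1,\dots,f_c$ is a regular system of parameters. So $(V,B)$ has simple normal crossings at $\eta$. Take a log resolution $\pi\colon W\to V$ of $(V,B)$ which is an isomorphism over $\eta$ and for which $\pi^{-1}(x)$ is a divisor \cite[Theorem 10.45]{Kol13}. Let the $E_i$ be the exceptional divisors and the strict transforms of the components of $B$, and put $a_i:=a_{E_i}(V,B)$.

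Number them so that, for $j\le c$, the divisor $E_j$ coincides with $\Div f_j$ over $\eta$. Then $a_1=\dots=a_c=0$, and $\eta\notin\pi(E_i)$ for $i>c$. A component of $E_1\cap\dots\cap E_c$ lies in no other $E_i$, so it is not contained in the exceptional locus. It maps into $S$ and has the same dimension. Hence $E_1\cap\dots\cap E_c$ is the strict transform $S_W$ of $S$. Adjunction along the chain gives
\begin{equation}\label{eq:SW}
K_{S_W}+\sum_{i>c}(1-a_i)E_i|_{S_W}=(\pi|_{S_W})^*(K_S+\Delta|_S).
\end{equation}

We claim that $a_i>0$ for all $i>c$. Choose an effective Cartier divisor $H$ on $V$ which contains $\pi(E_i)$ for all $i>c$ but does not contain $S$. Since $(S,\Delta|_S)$ is klt, $(S,\Delta|_S+\epsilon H|_S)$ is lc for small $\epsilon>0$. Applying Theorem~\ref{thm:adj}~(2) along the chain, we find that $(V,B+\epsilon H)$ is lc near $x$. After shrinking, $a_i\ge\epsilon\ord_{E_i}(H)>0$, as claimed.

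\step{Step 3. Moving the center into $S_W$.}
Let $m$ be a positive integer. Apply Proposition~\ref{prop:raise} to $E$, with $m_j=m$ for $j\le c$ and $m_j=0$ for $j>c$. The resulting valuation satisfies $v(f_j)=\sum_i\ord_{E_i}(f_j)\,v(E_i)$, and therefore
\begin{equation}\label{eq:bound}
\begin{aligned}
\sum_{i>c}a_i\,v(E_i)&=\sum_ia_{E_i}(V)\,v(E_i)-\sum_j\lambda_j\,v(f_j)\\
&\le\bigl(a_E(V)+cm\bigr)-\Bigl(\sum_j\lambda_j\ord_E(f_j)+cm\Bigr)=a.
\end{aligned}
\end{equation}
In particular $v(E_i)\le a/a_i$ for $i>c$, and this bound does not depend on $m$. On the other hand, for $j\le c$ we have
\[
m\le v(f_j)=v(E_j)+\sum_{i>c}\ord_{E_i}(f_j)\,v(E_i).
\]
For large $m$ it follows that $v(E_j)>0$ for all $j\le c$. Thus the center of $v$ on $W$ lies in $S_W$.

This center also lies in $\pi^{-1}(x)$, hence in some $E_i$ with $\pi(E_i)=\{x\}$. As $v$ is $\Z$-valued, $v(E_i)\ge1$, and \eqref{eq:bound} gives $a_i\le a$. By \eqref{eq:SW}, a component of the nonempty set $E_i\cap S_W$ is a divisor over $S$ with center $x$ and log discrepancy $a_i$. Hence $\mld_x(S,\Delta|_S)\le a$.
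\end{proof}

\begin{rmk}
The klt hypothesis serves only to give $a_i>0$ for $i>c$. This inequality takes the place of \cite[Claim 5.2]{NS22}, the step at which \cite{HM07} and \cite{GHS03} enter the earlier proof.
\end{rmk}

\section{Precise inversion of adjunction for fourfolds}\label{sec:four}

It remains to combine Lemma~\ref{lem:extract}, Reid's theorem and Theorem~\ref{thm:quot}.

\begin{thm}\label{thm:main}
Suppose that $(X,\Delta)$ is a log pair of dimension four, $S\subset X$ is a normal prime Cartier divisor which is not a component of $\Delta$, and $x\in S$ is a closed point. Then
\[
\mld_x(X,S+\Delta)=\mld_x(S,\Delta|_S).
\]
\end{thm}

\begin{proof}
Put $b:=\mld_x(S,\Delta|_S)$, and suppose that the equality fails. By Theorem~\ref{thm:adj}~(1), some prime divisor $E$ over $X$ with center $x$ has
\[
a:=a_E(X,S+\Delta)<b.
\]
In particular $b\ne-\infty$. By Theorem~\ref{thm:adj}~(2), we may assume that $X$ is affine and that $(S,\Delta|_S)$ and $(X,S+\Delta)$ are lc.

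Apply Theorem~\ref{thm:mmp}~(1) to $(X,\Delta)$. We get $f\colon Y\to X$ with $Y$ $\Q$-factorial and klt, and $K_Y+\Gamma=f^*(K_X+\Delta)$, where $\Gamma\ge0$ has coefficient one along every exceptional divisor. Since $(Y,f^*S+\Gamma)$ is lc, $T:=f^*S$ has no exceptional component. So $T$ is a prime Cartier divisor, $f^{-1}(x)\subsetneq T$, and $(T^\nu,\Diff(\Gamma))$ is crepant over $(S,\Delta|_S)$. Put $C:=c_Y(E)\subset f^{-1}(x)$, and let $y$ be any closed point of $C$.

\step{Step 1. We have $b>1$.}
Otherwise $a<1$. The divisor $E$ is exceptional over $Y$, because $C\subsetneq T$. Lemma~\ref{lem:extract}, applied to $E$, gives a divisor $Z$ over $S$ with center $x$ and $a_Z(S,\Delta|_S)\le a$. This contradicts $a<b$.

\step{Step 2. The pair $(Y,T)$ is plt near $y$.}
Otherwise some exceptional divisor $F$ over $Y$ has $a_F(Y,T)=0$ and $y\in c_Y(F)$. Then also $a_F(Y,T+\Gamma)=0$. As $Y$ is klt, and is smooth at the smooth points of $T$, we have $c_Y(F)\subset\Sing T$. The birational morphism $T\to S$ is an isomorphism over the points of codimension one of the normal threefold $S$. Hence $\dim f(\Sing T)\le1$.

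Lemma~\ref{lem:extract}, applied to $F$, gives a log pair $(T_1,\Theta)$ crepant over $(S,\Delta|_S)$ and a surface $Z\subset T_1$ with coefficient one in $\Theta$. The image of $Z$ in $S$ contains $x$ and has dimension at most one. So the fiber of $Z^\nu$ over $x$ contains a curve. This curve is a divisor on $Z^\nu$, and it has log discrepancy at most one because the different is effective. Theorem~\ref{thm:adj}~(1), applied to $Z\subset T_1$, now gives $b\le1$, contrary to Step~1.

By Theorem~\ref{thm:adj}~(3), $T$ is therefore normal and klt near $y$.

\step{Step 3. The index-one cover of $Y$ at $y$ is smooth or a hypersurface.}
Let $y'\in Y'$ be this cover, and let $T'$ be the pullback of $T$. The pair $(Y',T')$ is plt near $y'$ \cite[Proposition 5.20]{KM98}, so $T'$ is normal and klt there. Since $K_{T'}=(K_{Y'}+T')|_{T'}$ is Cartier, $T'$ is canonical. The cover is \'etale over the smooth points of $T$, at which $Y$ is smooth. So $T'\to T$ is \'etale in codimension one, and \cite[2.42]{Kol13} gives
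\[
\mld_{y'}(T')\ge\mld_y(T)\ge\mld_y(T,\Gamma|_T)\ge b>1.
\]
By Theorem~\ref{thm:reid}, $T'$ has embedding dimension at most four at $y'$. As $T'$ is a Cartier divisor, the fourfold $Y'$ has embedding dimension at most five at $y'$. This proves the claim.

\step{Step 4. Conclusion.}
By Steps 2 and 3, Theorem~\ref{thm:quot} applies to $(Y,\Gamma)$ and $T$ near every closed point $y\in C$. Thus $\mld_y(Y,T+\Gamma)=\mld_y(T,\Gamma|_T)$. Take $y$ general in $C$, and apply \eqref{eq:general} to both sides. For the generic point $\eta$ of $C$, we obtain
\[
a\ge\mld_\eta(Y,T+\Gamma)=\mld_\eta(T,\Gamma|_T)\ge b.
\]
This contradicts $a<b$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb99]{Amb99} F. Ambro, \textit{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

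\bibitem[dFD20]{dFD20} T. de Fernex and R. Docampo, \textit{Differentials on the arc space}, Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[DL02]{DL02} J. Denef and F. Loeser, \textit{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. \textbf{131} (2002), 267--290.

\bibitem[ELM04]{ELM04} L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a}, \textit{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EM04]{EM04} L. Ein and M. Musta\c{t}\u{a}, \textit{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EMY03]{EMY03} L. Ein, M. Musta\c{t}\u{a} and T. Yasuda, \textit{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[Fuj11]{Fuj11} O. Fujino, \textit{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

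\bibitem[GNS26]{GNS26} Y. Gongyo, Y. Nakamura and K. Shibata, \textit{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[GHS03]{GHS03} T. Graber, J. Harris and J. Starr, \textit{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HM07]{HM07} C. D. Hacon and J. McKernan, \textit{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[Kaw07]{Kaw07} M. Kawakita, \textit{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[Kaw21]{Kaw21} M. Kawakita, \textit{On equivalent conjectures for minimal log discrepancies on smooth threefolds}, J. Algebraic Geom. \textbf{30} (2021), 97--149.

\bibitem[Kol92]{Kol92} J. Koll\'ar (ed.), \textit{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

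\bibitem[Kol13]{Kol13} J. Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[Lan26]{Lan26} A. Landi, \textit{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Liu26]{Liu26} J. Liu, \textit{Lower semicontinuity of minimal log discrepancies}, preprint, December 2026, as reported in \cite{GNS26}.

\bibitem[Mor20]{Mor20} J. Moraga, \textit{Extracting non-canonical places}, Adv. Math. \textbf{375} (2020), 107415.

\bibitem[NS22]{NS22} Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS25]{NS25} Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient singularities II: non-linear actions}, Algebr. Geom. \textbf{12} (2025), 443--496.

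\bibitem[NS26a]{NS26a} Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient singularities III: semi-invariant case}, J. Lond. Math. Soc. (2) \textbf{113} (2026), Paper No. e70545.

\bibitem[NS26b]{NS26b} Y. Nakamura and K. Shibata, \textit{A counterexample to the PIA conjecture for minimal log discrepancies}, Duke Math. J. \textbf{175} (2026), 1715--1736.

\bibitem[NS26c]{NS26c} Y. Nakamura and K. Shibata, \textit{Precise inversion of adjunction in dimension four}, arXiv:2611.38971.

\bibitem[Rei80]{Rei80} M. Reid, \textit{Canonical 3-folds}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 273--310.

\bibitem[Sho93]{Sho93} V. V. Shokurov, \textit{3-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.

\end{thebibliography}

\end{document}
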